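\documentclass[11pt, reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Def}{\mathrm{Def}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Rational curves and sheaves on the projective line]
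{Rational curves in holomorphic symplectic varieties and sheaves on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, free of Gromov--Witten invariants, of the two main
theorems of Oberdieck, Shen, and Yin on rational curves in a primitive class.
Their classification for the Fano variety of lines in a cubic $4$-fold is read
off from the splitting type of one vector bundle on $\BP^1$. Their criterion
for uniruled divisors in $K3^{[n]}$ type follows from one explicit tree of
rational curves and from the resolution of the diagonal of $\BP^1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
Oberdieck, Shen, and Yin \cite{OSY} proved two theorems on rational curves of
primitive class in holomorphic symplectic varieties. Neither statement is
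enumerative, but both were deduced from Oberdieck's calculation of
Gromov--Witten invariants of Hilbert schemes \cite{Ob1}. In this paper we prove
both without counting curves. The two proofs are independent, and
Section~\ref{sec:fano}, which treats the Fano variety of lines, can be read on
its own.

\subsection{Uniruled divisors}
Let $X$ be a holomorphic symplectic manifold of $K3^{[n]}$ type with $n\geq 2$,
and put $N=2n-2$. For a $K3$ surface $\sS$, the Beauville--Bogomolov form gives
orthogonal decompositions
\begin{equation}\label{lattice}
H^2(\sS^{[n]},\BZ)=\Lambda\oplus\BZ N\sA\ \subset\
H_2(\sS^{[n]},\BZ)=\Lambda\oplus\BZ\sA .
\end{equation}
Here $\Lambda=H_2(\sS,\BZ)$, and $\sA$ is the class of an exceptional curve of
the Hilbert--Chow morphism, of norm $-1/N$. If $\beta\in H_2(X,\BZ)$ becomes
$\gamma+m\sA$ under parallel transport to $\sS^{[n]}$, its \emph{residue set}
is $\pm[\beta]=\{\pm m\}\subset\BZ/N\BZ$. By Markman's monodromy theorem this
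is independent of choices; see \cite[Section 1.5]{Ob2}.

As in \cite{OSY}, rational curves in class $\beta$ are said to \emph{sweep out
a divisor} if the image of the evaluation map on genus $0$ stable maps
\[ \ev:\Mbar_{0,1}(X,\beta)\to X \]
contains a divisor.

\begin{thm}[{\cite[Theorem 0.1]{OSY}}]\label{thm:div}
Let $\beta$ be a primitive curve class on a projective $X$ of $K3^{[n]}$ type.
Suppose there are integers $d_i,r_i$, $1\le i\le n-1$, with
\begin{equation}\label{crit}
2d_i\geq \frac{r_i^2}{2},\quad
(\beta,\beta)=-2+2\sum d_i-\frac{(\sum r_i)^2}{N},\quad
\pm[\beta]=\pm\Big[\sum r_i\Big].
\end{equation}
Then rational curves in class $\beta$ sweep out a divisor. For irreducible
$\beta$, this condition is also necessary.
\end{thm}

For classes of positive norm, Charles, Mongardi, and Pacienza \cite{CMP} proved
the existence part using nodal curves on general $K3$ surfaces and
Brill--Noether theory. For the necessity we know of no proof other than the one
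in \cite{OSY}.

\subsection{Fano varieties of lines}
Let $F$ be the variety of lines in a very general cubic $4$-fold
$Y\subset\BP^5$. Its primitive curve class has Pl\"ucker degree~$3$ \cite{BD}.
Voisin's self-map of $F$ \cite{V} is resolved by blowing up a surface
$S\subset F$. Write $p:D\to S$ for the exceptional divisor and $\phi:D\to F$
for the resulting map.

Concretely \cite{A}, a line $l$ belongs to $S$ when some $\BP^3$, necessarily
unique, is tangent to $Y$ along $l$; that is, $Y\cap\BP^3$ is singular along
$l$. Each plane between $l$ and this $\BP^3$ cuts $Y$ in a cycle $2l+l'$, and
the residual lines $l'$ form the curve $R_l=\phi(p^{-1}(l))$.

\begin{thm}[{\cite[Theorem 0.2]{OSY}}]\label{thm:fano}
For very general $Y$, each rational curve of primitive class in $F$ equals $R_l$
for exactly one $l\in S$.
\end{thm}

A second proof is sketched in \cite[Appendix A]{OSY}. It passes through the
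classifications of surfaces of degree $3$, of singularities of cubic surfaces,
and of nonnormal cubic surfaces, and it obtains uniqueness from a separate count
of moduli. We keep its idea of studying the surface covered by the lines, but we
write down the equation of that surface directly.

\subsection{Idea of proofs}
For Theorem~\ref{thm:fano}, the linear forms vanishing on the moving line form a
bundle of rank $4$ and degree $-3$ on $\BP^1$. It has three possible splitting
types. Two of them force $Y$ to be special. The third exhibits a linear section
of $Y$ as $x^2a+xyb+y^2c=0$, and $l$ is the line $x=y=0$.

For Theorem~\ref{thm:div}, condition \eqref{crit} amounts to a single
inequality. When it holds, we exhibit a stable map that cannot move with one
point fixed, and we deform it. Conversely, any rational curve in $\sS^{[n]}$ is
the family of cones of a pencil of morphisms $P\to Q$ between two complexes
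on~$\sS$. If the curve cannot move with one point fixed, the pencil is all of
$\Hom(P,Q)$ and $\chi(P,Q)\leq 2$. By Riemann--Roch this is the required
inequality.

The one deep input is the theory of Torelli and monodromy, which \cite{OSY} also
uses to pass to Hilbert schemes. Virtual classes, Jacobi forms, and the results
of \cite{Ob1} are not needed.

\subsection{Conventions}
The ground field is $\BC$. A curve class is the class of a nonzero effective
$1$-cycle, and it is irreducible if it is not a sum of two curve classes.
Deformations of a pair $(X,\beta)$ keep $\beta$ of Hodge type; their fibers are
K\"ahler but need not be projective.

\section{Families of stable maps}

Let $X$ be of $K3^{[n]}$ type with symplectic form $\sigma$, and let $\beta$ be
a primitive curve class. We call $(f,x)\in\Mbar_{0,1}(X,\beta)$ \emph{isolated}
if it is an isolated point of its fiber under $\ev$. This section relates
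isolated maps to divisors. The arguments are variants of known ones, going back
to Mumford and Ran \cite{R}; compare \cite[Section 4]{AV} and
\cite[Section 3]{CMP}.

\subsection{Deformations}
Let $\CX\to\Def$ be the Kuranishi family of $X$, over a ball of dimension $21$.
The class $\beta$ stays of Hodge type along a smooth connected hypersurface
$\Def_\beta$. Let $\CX_\beta$ be the family over it.

\begin{lem}\label{lem:def}
Suppose that $(f,x)$ is isolated.
\begin{enumerate}
\item[(i)] For all $t\in\Def_\beta$ near $0$, the small deformations of $f$
cover a locus of dimension $2n-1$ in $X_t$.
\item[(ii)] For every pair $(X',\beta')$ deformation equivalent to $(X,\beta)$,
rational curves in class $\beta'$ sweep out a divisor.
\end{enumerate}
\end{lem}

\begin{proof}
By the usual Riemann--Roch bound, the space of pointed stable maps to $\CX$ has
dimension at least $\dim\CX-2=2n+19$ at $(f,x)$. Its evaluation map takes values
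in the manifold $\CX_\beta$, of dimension $2n+20$, and is finite near $(f,x)$.
No open subset of a fiber is covered by rational curves, since the canonical
bundle is trivial. So the local image contains a hypersurface through $f(x)$
whose equation is not identically zero on $X$. By Weierstrass preparation this
equation has zeros on every nearby fiber, which gives~(i).

For any pair, Gromov compactness and the proper mapping theorem show that the
stable maps of class $\beta$ cover a closed analytic subset of $\CX_\beta$. The
points of $\Def_\beta$ over which it has dimension $2n-1$ form an analytic
subset, and this is all of $\Def_\beta$ once it has an interior point. Hence the
property that rational curves sweep out a divisor in all small deformations is
both open and closed in families of pairs. Thus (i) implies (ii).
\end{proof}

\subsection{General curves in a divisor}

\begin{lem}\label{lem:gen}
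Let $X$ be projective, and let $T$ be a reduced irreducible component of
$\Hom(\BP^1,X)$ whose members have class $\beta$ and cover a locus of dimension
$2n-1$. For general $f\in T$ the following hold.
\begin{enumerate}
\item[(i)] The pointed map $(f,0)$ is isolated.
\item[(ii)] A given birational map $g:X\dashrightarrow X'$ to a projective
holomorphic symplectic manifold is an open embedding near $f(\BP^1)$.
\end{enumerate}
\end{lem}

\begin{proof}
As $T$ is stable under reparametrization, the map $e:f\mapsto f(0)$ has image of
dimension $2n-1$. Shrink $T$ so that it is smooth, meets no other component, and
$e$ has rank $2n-1$ everywhere.

(i) For $f\in T$, the rank condition shows that $f^*T_X$ has at most one
negative summand. Being self-dual, it has at most one positive summand. That
summand contains the image of $df$ and every section vanishing at $0$. So if $G$
is a connected component of a fiber of $e$, the map $\BP^1\times G\to X$ has
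rank at most $1$, and all members of $G$ have the same image. They are
birational onto it because $\beta$ is primitive. Hence they define only finitely
many pointed stable maps.

(ii) Both canonical bundles are trivial, so $g$ and $g^{-1}$ are open embeddings
wherever they are defined. The indeterminacy locus $Z$ of $g$ has codimension at
least $2$. Resolve $g^{-1}$ by blowing up smooth centers. Then $Z$ is the union
of the images of the fibers over the indeterminacy points of $g^{-1}$. These
images are rationally chain connected of positive dimension, so every component
of $Z$ is uniruled.

Since $\BP^1$ has no holomorphic $1$-forms, the pullback of $\sigma$ to
$\BP^1\times T$ comes from a form $\sigma_T$ on $T$. The rank condition gives
$\sigma_T^{n-1}\neq0$. If the general $f$ met $Z$, some subvariety of
$\BP^1\times T$ dominating $T$ would map to $Z$, and $\sigma^{n-1}$ would be
nonzero on its image. The closure of that image would be a component of $Z$ of
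dimension $2n-2$ with positive geometric genus. This contradicts uniruledness.
\end{proof}

\section{Hilbert scheme calculations}

In this section we reduce Theorem~\ref{thm:div} to two statements about Hilbert
schemes, and then prove them.

\subsection{Curve classes}
We use two consequences of the Torelli and monodromy theorems of Verbitsky,
Huybrechts, and Markman for manifolds of $K3^{[n]}$ type.
\begin{enumerate}
\item[(a)] Two such manifolds are bimeromorphic if there is a Hodge isometry
between their lattices $H^2$ that preserves residue sets. Conversely, a
bimeromorphic map induces such an isometry
\cite[Theorems 1.3, 3.1, 9.8]{Ma1}.
\item[(b)] Two pairs $(X,\beta)$ with $\beta$ a primitive curve class are
deformation equivalent if their norms and residue sets agree; see \cite{Ma1}
and, for this formulation, \cite[Section 1.5]{Ob2}.
\end{enumerate}
By \eqref{lattice}, the norm and residue set of $\beta$ are encoded by the
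unique integers $d,r$ with
\[ 0\leq r\leq n-1,\qquad \pm[\beta]=\pm[r],\qquad
(\beta,\beta)=2d-2-\frac{r^2}{N}. \]
We call $(d,r)$ the \emph{type} of $\beta$.

\begin{lem}\label{lem:num}
Condition \eqref{crit} is equivalent to $r\leq 2d$.
\end{lem}

\begin{proof}
If $r\le 2d$, write $r$ as a sum of $\lceil r/2\rceil$ terms $r_i\in\{1,2\}$,
each with $d_i=1$. Let the other pairs be $(0,0)$, and add $d-\lceil r/2\rceil$
to $d_1$.

Conversely, \eqref{crit} is preserved when $r_i\mapsto -r_i$, or
$(d_i,r_i)\mapsto(d_i+r_i+1,r_i+2)$, is applied to all $i$ at once. So we may
assume $\sum r_i=r$, and then $\sum d_i=d$. For integers, $2d_i\geq r_i^2/2$
implies $2d_i\geq r_i$. Now sum over~$i$.
\end{proof}

The next lemma is a variant of the density theorem of Markman and Mehrotra
\cite{MM}.

\begin{lem}\label{lem:dense}
There are $t\in\Def_\beta$ arbitrarily close to $0$ such that $X_t$ is
projective and birational to $\sS^{[n]}$ for a projective $K3$ surface $\sS$.
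\end{lem}

\begin{proof}
Identify the lattices of $X$ with \eqref{lattice} by parallel transport. By the
local Torelli theorem, the points of $\Def_\beta$ correspond to the real planes
in $\beta^\perp$ near $\Pi=\langle\mathrm{Re}\,\sigma,\mathrm{Im}\,\sigma\rangle$.
The space $\langle\Pi,\sA\rangle^\perp\subset\Lambda_\BR$ has signature
$(1,19)$, so it contains an isotropic vector $e_0\notin\BR\beta$. Rational
isotropic lines are dense among the isotropic lines of $\Lambda_\BR$. Taking
large multiples, we see that $\BR e_0$ is a limit of lines $\BR\sA'$, where
$\sA'=\sA+e$ with $e\in\Lambda$ isotropic. The rational subspaces
$\langle\beta,\sA'\rangle^\perp$ tend to $\langle\beta,e_0\rangle^\perp\supset\Pi$,
so they contain rational planes $\Pi'$ tending to $\Pi$.

Let $X_t$ correspond to $\Pi'$. The class $\sA'$ has the same norm and residue
as $\sA$. Hence $H^2(X_t,\BZ)=\Lambda'\oplus\BZ N\sA'$, where
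$\Lambda'=\sA'^\perp$ is even and unimodular of signature $(3,19)$. There is a
$K3$ surface $\sS$ with period $(\Lambda',\Pi')$. It has Picard rank $20$, so it
is projective. By (a), the K\"ahler manifold $X_t$ is bimeromorphic to
$\sS^{[n]}$, and therefore projective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:div}}

\begin{prop}\label{prop:tree}
If $0\le r\le n-1$ and $r\leq 2d$, then some $\sS^{[n]}$ carries an isolated
stable map whose class is primitive of type $(d,r)$.
\end{prop}

\begin{prop}\label{prop:bound}
Let $\sS$ be a projective $K3$ surface, and let $f:\BP^1\to\sS^{[n]}$ have
primitive class of type $(d,r)$. If $(f,0)$ is isolated, then $r\leq 2d$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:div}]
We use the criterion in the form given by Lemma~\ref{lem:num}. Sufficiency
follows from Proposition~\ref{prop:tree}, fact (b), and
Lemma~\ref{lem:def}(ii).

Suppose that $\beta$ is irreducible and that its rational curves sweep out a
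divisor. These curves are images of maps $\BP^1\to X$ of class $\beta$, so there
is a component $T$ as in Lemma~\ref{lem:gen}. By Lemmas~\ref{lem:gen}(i)
and~\ref{lem:def}(i), such a component also exists on every nearby projective
$X_t$. Choose $X_t$ as in Lemma~\ref{lem:dense}. By Lemma~\ref{lem:gen}(ii) and
(a), we obtain such a component on $\sS^{[n]}$, with primitive class of the same
type. Lemma~\ref{lem:gen}(i) and Proposition~\ref{prop:bound} now give
$r\leq 2d$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tree}}
We use the elliptic model of \cite{Ob1}. The chain below comes from \cite{BL},
and the exceptional tail from \cite{CMP}.

Let $\sS$ be an elliptic $K3$ surface with a section $\sB$, fiber class $\sF$,
and an irreducible nodal fiber $\sF_0$. Choose points
$x_1,\dots,x_{n-1}\notin\sB$ on distinct smooth fibers $\sF_1,\dots,\sF_{n-1}$.
Put $b_i=\sB\cap\sF_i$, $z=\sum x_i$, and $k=\lceil r/2\rceil\leq\min(d,n-1)$.
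We build a rooted tree $f:C\to\sS^{[n]}$ from the following curves.
\begin{enumerate}
\item[(1)] The root is $\{b+z: b\in\sB\}$, of class $\sB$.
\item[(2)] For $1\leq i\leq k$, attach at $b_i+z$ the pencil $|b_i+x_i|$ on
$\sF_i$, with the other points of $z$ fixed. It meets the Hilbert--Chow divisor
$E$ transversally in $4$ points. As $E\cdot\sA=-2$, its class is $\sF-2\sA$.
\item[(3)] If $r$ is odd, attach the exceptional curve through one nonreduced
member of the first pencil.
\item[(4)] Attach at $b_0+z$ a chain of $d-k$ copies of the normalization of
$\{y+z:y\in\sF_0\}$. Consecutive copies are glued over the node of $\sF_0$,
along opposite branches.
\end{enumerate}
The total class $\sB+d\sF-r\sA$ is primitive of type $(d,r)$.

Each component $C_i$ is a fiber of a $\BP^1$-bundle $D_i$ immersed in
$\sS^{[n]}$ in codimension $1$. To obtain $D_i$, vary the points that were held
fixed, and in (2) also the fiber and the line bundle of degree $2$. The normal
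bundle $\CN_i$ of $C_i$ has degree $-2$, so it is an extension
\[ 0\to\CO^{2n-2}\to\CN_i\to\CO(-2)\to0, \]
where $\CO^{2n-2}$ consists of the directions tangent to $D_i$. By construction,
the parent of $C_i$ is transverse to $D_i$ at their common node.

Let $x$ be a general point of the root. A first-order deformation of $(f,x)$
fixing $f(x)$ is a section $\xi$ of the normal bundle $\CN_f$ vanishing at $x$.
We show that $\xi=0$. By \cite[Lemma 2.6]{GHS}, $\xi|_{C_i}$ is a section of
$\CN_i$ with at most simple poles at the nodes, directed along the other branch,
and a pole occurs exactly when $\xi$ smooths the node.

First work from the leaves to the root. If no node between $C_i$ and a child is
smoothed, the image of $\xi|_{C_i}$ in $\CO(-2)$ has at most one simple pole, so
it vanishes. By transversality the node with the parent is not smoothed either.
Thus every $\xi|_{C_i}$ is a constant section of $\CO^{2n-2}$.

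Now work outwards. Since $\xi(x)=0$, the section vanishes on the root. If it
vanishes on the parent of $C_i$, then the value of $\xi|_{C_i}$ at the node lies
in the kernel of $\CN_i\to\CN_f$ there, which is spanned by the direction of the
parent. This value is also tangent to $D_i$, so it is zero. Hence
$\xi|_{C_i}=0$. \qed

\subsection{Proof of Proposition \ref{prop:bound}}
Lines in spaces of extensions appear in the work of Bayer and Macr\`i on
extremal curves \cite{BM}, and Ciliberto and Knutsen \cite{CK} bound the classes
of rational curves in $\sS^{[n]}$ by vector bundle methods. The sheaf $W$ below
is modeled on Markman's relative $\Ext^1$ sheaf \cite{Ma2}.

\medskip
\noindent\emph{Step 1. The pencil.}
Let $\beta=\gamma+m\sA$ be the class of $f$, and let $\CI$ be the ideal sheaf of
the corresponding subscheme $\mathcal Z\subset\sS\times\BP^1$. Choose $j\in\BZ$
such that $\rho=m+jN$ equals $r$ or $N-r$. With $\pr$ the projection to $\sS$,
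put
\[ \CE=\CI(j-1),\qquad P=R\pr_*(\CE(-1)),\qquad Q=R\pr_*\CE, \]
where twists are taken on $\BP^1$. The resolution $\CO(-1,-1)\to\CO$ of the
diagonal of $\BP^1$ gives Beilinson's triangle
\begin{equation}\label{beil}
P\boxtimes\CO(-1)\xrightarrow{\ \alpha\ }Q\boxtimes\CO
\xrightarrow{\ \pi\ }\CE\xrightarrow{\ \partial\ }P\boxtimes\CO(-1)[1].
\end{equation}
Since $\chi(\CO_{\mathcal Z}(-1))=\deg f^*\CO_\sS^{[n]}=m$, the Mukai vector of
$R\pr_*(\CI(-1))$ is $u=-(0,\gamma,m)$. Each twist by $\CO(1)$ adds
$v=(1,0,1-n)$. From $u^2=\gamma^2$, $(u,v)=m$, and $v^2=N$ we find
\[ \chi(P,Q)=-\big(u+(j-1)v,\,u+jv\big)
=\frac{\rho(N-\rho)}{N}-(\beta,\beta)=r-2d+2. \]
So we must prove $\chi(P,Q)\leq2$.

\medskip
\noindent\emph{Step 2. A sheaf on $\BP^1\times\BP^1$.}
Let $\CE_1,\CE_2$ be the two pullbacks of $\CE$ to $\sS\times\BP^1\times\BP^1$,
and let $K$ be the derived pushforward of $R\mathcal{H}om(\CE_1,\CE_2)$ to
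$\BP^1\times\BP^1$. Locally $K$ is a complex of vector bundles
$K^0\to K^1\to K^2$ whose fiber at $(x,y)$ computes $\Ext^*(\CI_x,\CI_y)$. Put
$W=\mathcal H^1(K)$.

We have $\Hom(\CI_x,\CI_y)=0$ unless $f(x)=f(y)$, and $f$ is birational onto its
image. So $\mathcal H^0(K)=0$, and $K^1/K^0$ is locally free outside the
diagonal $\Delta$ and a finite set. Having projective dimension at most $1$, it
has no nonzero subsheaf of finite length. Hence the torsion of
$W\subset K^1/K^0$ is supported on $\Delta$.

Resolve $\CE_1$ and $\CE_2$ by \eqref{beil}. This expresses each of
$R\Gamma(K(-1,0))$ and $R\Gamma(K(-2,-1))$ through four K\"unneth terms, three
of which vanish because $\CO_{\BP^1}(-1)$ is acyclic. The remaining terms give
\[ \Ext^i(P,Q)\cong\BH^{i+1}(K(-1,0)),\qquad
\Ext^i(Q,P)\cong\BH^{i+1}(K(-2,-1)), \]
the first isomorphism being $w\mapsto\pi_2\circ w\circ\partial_1$. These groups
vanish for $i<0$. For $i=0$ they are
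\[ U=H^0(W(-1,0)),\qquad U'=H^0(W(-2,-1)). \]
Serre duality on $\sS$ therefore yields
\begin{equation}\label{chi}
\chi(P,Q)\leq\dim U+\dim U'.
\end{equation}

\medskip
\noindent\emph{Step 3. The torsion of $W$.}
Let $t\in H^0(\CO(1,1))$ be the equation of $\Delta$. The derived restriction
$K|_\Delta$ has $\mathcal H^0=\CO_\Delta$ and $\mathcal H^1=f^*T_{\sS^{[n]}}$.
So there is an exact sequence
\begin{equation}\label{seq}
0\to\CO_\Delta\to W(-1,-1)\xrightarrow{\ t\ }W
\xrightarrow{\ \kappa\ }f^*T_{\sS^{[n]}}.
\end{equation}
The subsheaf $\tau\subset W$ killed by $t$ is thus
$\CO_\Delta(\Delta)=T_{\BP^1}$. The connecting map followed by $\kappa$ sends
$\mathrm{id}_\CE$ to the obstruction to extending it to a morphism
$\CE_1\to\CE_2$ over the first-order neighborhood of $\Delta$. This obstruction
is the Kodaira--Spencer class of $\CE$, so $\kappa|_\tau=\pm df$. In particular
$\kappa|_\tau$ is injective, and $\tau$ meets the image of $t$ trivially. A
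section killed by $t^2$ is therefore killed by $t$. Hence $\tau$ is the whole
torsion of $W$.

\medskip
\noindent\emph{Step 4. Moving the pencil.}
Let $w\in U=\Hom(P,Q)$, and let $\lambda\neq0$ be a linear form on $\BP^1$
vanishing at $0$. Being a torsion-free sheaf is an open condition in a family of
complexes. So for small $\epsilon$ the cone of $\alpha+\epsilon\lambda w$ is a
family of torsion-free sheaves with Mukai vector $v$. It defines a map
$f_\epsilon:\BP^1\to\sS^{[n]}$ with $f_0=f$ and $f_\epsilon(0)=f(0)$.
Differentiating the differential of the cone gives
\[ \frac{d f_\epsilon}{d\epsilon}\Big|_{\epsilon=0}
=\pm\,\pi\circ\lambda w\circ\partial=\pm\lambda\,\kappa(w). \]
Since $(f,0)$ is isolated, $f_\epsilon$ is a reparametrization of $f$ fixing $0$.
So $\lambda\kappa(w)$ is the image under $df$ of a vector field vanishing at $0$.
By Step 3, $\kappa(w)=\kappa(w_0)$ for some $w_0\in H^0(\tau(-1,0))$. Twist
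\eqref{seq} by $\CO(-1,0)$. As $H^1(\CO_{\BP^1}(-1))=0$, we get $w-w_0\in tU'$.

Let $\overline U$ and $\overline U{}'$ be the images of $U$ and $U'$ at the
generic point of $\BP^1\times\BP^1$. We have shown
$\overline U=t\overline U{}'$. For $t'\in H^0(\CO(1,1))$ not proportional to $t$,
it follows that $t'\overline U{}'\subset t\overline U{}'$. So the nonconstant
rational function $t'/t$ acts on the finite-dimensional complex vector space
$\overline U{}'$. It has no eigenvector, whence $\overline U{}'=0$ and
$\overline U=0$.

All elements of $U$ and $U'$ are therefore torsion. By Step 3,
\[ U=H^0(T_{\BP^1}(-1))\cong\BC^2,\qquad U'=H^0(T_{\BP^1}(-3))=0, \]
and \eqref{chi} gives $\chi(P,Q)\leq2$. \qed

\section{Rational cubics in the Fano varieties of lines}\label{sec:fano}

We prove Theorem~\ref{thm:fano} for every smooth cubic $Y=\{G=0\}$ with the two
properties in the following lemma, and for every rational curve of Pl\"ucker
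degree $3$ in its variety of lines.

\subsection{Linear sections}

\begin{lem}\label{lem:count}
A general cubic $4$-fold contains no plane, and none of its hyperplane sections
is defined by the determinant of a $3\times3$ matrix of linear forms.
\end{lem}

\begin{proof}
Cubic forms on $\BP^5$ depend on $56$ parameters. Those vanishing on some plane
depend on at most $9+46=55$.

The determinant of a general matrix of linear forms on $\BP^4$ can be written as
$c\det(x_0I+x_1M_1+\dots+x_4M_4)$. After conjugation, $M_1$ is diagonal and both
off-diagonal entries in the first row of $M_2$ equal $1$. This leaves
$1+3+7+9+9=29$ parameters. Adding $5$ for the hyperplane and $21$ for the
extension of the form to $\BP^5$, we again get at most $55$.
\end{proof}

We need one textbook fact \cite[Theorem 6.4]{E}: if every nontrivial linear
combination of the rows of a $2\times3$ matrix of linear forms has linearly
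independent entries, then its $2\times2$ minors generate a prime ideal.

\subsection{Proof of Theorem \ref{thm:fano}}
Let $C\subset F$ be a rational curve of degree $3$, and let $l_{s,t}$ be the line
corresponding to the point $[s:t]$ of its normalization $\BP^1$. The linear forms
vanishing on $l_{s,t}$ make up a subbundle of $\CO_{\BP^1}^{\oplus6}$ of rank $4$
and degree $-3$. It splits as
\[ \bigoplus_{i=1}^4\CO(-a_i),\qquad a_i\geq0,\qquad \sum a_i=3. \]
In other words, $l_{s,t}$ is cut out by four linear equations, independent for
every $[s:t]$, whose coefficients are forms of degrees $a_1,\dots,a_4$ in $s,t$.
There are three cases.\footnote{The link between cubic scrolls and determinantal
cubics in the second case is classical; see \cite{HT}. The elimination in the
third case is known in geometric modeling as the $\mu$-basis method \cite{CZS}.}

\medskip
\noindent\emph{Degrees $(0,0,0,3)$.}
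The lines lie in a fixed plane and hence fill it. This is excluded by
Lemma~\ref{lem:count}.

\medskip
\noindent\emph{Degrees $(0,1,1,1)$.}
The lines lie in a fixed $\BP^4$, where their equations are $su_i+tv_i=0$ for
$i=1,2,3$, with $u_i,v_i$ linear forms. Their union is the locus where
\[ \begin{pmatrix}u_1&u_2&u_3\\ v_1&v_2&v_3\end{pmatrix} \]
has rank at most $1$. By the fact above, $G|_{\BP^4}$ is a combination of the
three minors with linear coefficients, that is, a $3\times3$ determinant. This
too is excluded by Lemma~\ref{lem:count}.

\medskip
\noindent\emph{Degrees $(0,0,1,2)$.}
The lines lie in a fixed $\BP^3$, where their equations are
\[ tx-sy=0,\qquad s^2a+stb+t^2c=0, \]
with $x,y,a,b,c$ linear forms and $x,y$ independent. Put
\[ l=\{x=y=0\},\qquad G'=x^2a+xyb+y^2c. \]
On the plane $tx=sy$ we can write $x=sz$ and $y=tz$, where $z$ is an equation of
$l$ in that plane. There
\[ G'=z^2(s^2a+stb+t^2c), \]
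so $G'$ is nonzero and cuts out $2l+l_{s,t}$. Since $Y$ contains no plane,
$G|_{\BP^3}$ is an irreducible cubic. Both it and $G'$ vanish on the surface
covered by the lines, so they are proportional. Thus $Y\cap\BP^3$ is singular
along $l$, with residual lines $l_{s,t}$. This says that $l\in S$ and $C=R_l$.

\medskip
\noindent\emph{Uniqueness.}
If $C=R_l$, then the lines of $C$ cover an integral cubic surface $Y\cap\BP^3$
singular along $l$. Suppose also $C=R_{l'}$ with $l'\neq l$. Then the same
surface is singular along $l'$, and its general plane section is an integral
plane cubic with two singular points. This is impossible. \qed

\begin{thebibliography}{OSY}

\bibitem[A]{A} E.~Amerik, \emph{A computation of invariants of a rational
self-map}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{18} (2009).

\bibitem[AV]{AV} E.~Amerik and M.~Verbitsky, \emph{Rational curves on
hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015).

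\bibitem[BM]{BM} A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s
via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math.
\textbf{198} (2014).

\bibitem[BD]{BD} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites
d'une hypersurface cubique de dimension $4$}, C. R. Acad. Sci. Paris S\'er. I
Math. \textbf{301} (1985).

\bibitem[BL]{BL} J.~Bryan and N.~C.~Leung, \emph{The enumerative geometry of
$K3$ surfaces and modular forms}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem[CMP]{CMP} F.~Charles, G.~Mongardi, and G.~Pacienza, \emph{Families of
rational curves on holomorphic symplectic varieties and applications to
$0$-cycles}, arXiv:1907.10970.

\bibitem[CZS]{CZS} F.~Chen, J.~Zheng, and T.~W.~Sederberg, \emph{The $\mu$-basis
of a rational ruled surface}, Comput. Aided Geom. Design \textbf{18} (2001).

\bibitem[CK]{CK} C.~Ciliberto and A.~L.~Knutsen, \emph{On $k$-gonal loci in
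Severi varieties on general $K3$ surfaces and rational curves on hyperk\"ahler
manifolds}, J. Math. Pures Appl. \textbf{101} (2014).

\bibitem[E]{E} D.~Eisenbud, \emph{The geometry of syzygies}, Graduate Texts in
Mathematics 229, Springer, 2005.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris, and J.~Starr, \emph{Families of
rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[HT]{HT} B.~Hassett and Yu.~Tschinkel, \emph{Flops on holomorphic
symplectic fourfolds and determinantal cubic hypersurfaces}, J. Inst. Math.
Jussieu \textbf{9} (2010).

\bibitem[Ma1]{Ma1} E.~Markman, \emph{A survey of Torelli and monodromy results
for holomorphic-symplectic varieties}, in Complex and differential geometry,
Springer Proc. Math. 8, 2011; arXiv:1101.4606.

\bibitem[Ma2]{Ma2} E.~Markman, \emph{The Beauville--Bogomolov class as a
characteristic class}, J. Algebraic Geom. \textbf{29} (2020).

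\bibitem[MM]{MM} E.~Markman and S.~Mehrotra, \emph{Hilbert schemes of $K3$
surfaces are dense in moduli}, Math. Nachr. \textbf{290} (2017).

\bibitem[Ob1]{Ob1} G.~Oberdieck, \emph{Gromov--Witten invariants of the Hilbert
schemes of points of a $K3$ surface}, Geom. Topol. \textbf{22} (2018).

\bibitem[Ob2]{Ob2} G.~Oberdieck, \emph{Gromov--Witten theory and
Noether--Lefschetz theory for holomorphic-symplectic varieties}, Forum Math.
Sigma \textbf{10} (2022); sections numbered as in arXiv:2102.11622.

\bibitem[OSY]{OSY} G.~Oberdieck, J.~Shen, and Q.~Yin, \emph{Rational curves in
holomorphic symplectic varieties and Gromov--Witten invariants}, Adv. Math.
\textbf{357} (2019); arXiv:1805.07001.

\bibitem[R]{R} Z.~Ran, \emph{Hodge theory and deformations of maps}, Compositio
Math. \textbf{97} (1995).

\bibitem[V]{V} C.~Voisin, \emph{Intrinsic pseudo-volume forms and
$K$-correspondences}, in The Fano Conference, Univ. Torino, 2004.

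\end{thebibliography}
\end{document}
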